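\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\bZ}{\bar Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}

\title[A short proof of a fluid dynamic limit]
{Fluid dynamic limit to two rarefaction waves and a contact discontinuity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Wang and Yang showed that a Riemann solution of the Euler equations made of two rarefaction waves and a weak contact discontinuity is a limit of global solutions of the compressible Navier-Stokes equations and of the Boltzmann equation. The rate is $\ve^{1/5}$, uniformly away from the initial time and the discontinuity. We give a shorter proof of both results. The estimates that depend on the wave pattern are made once for the two models. The kinetic energy estimate uses one velocity weight, one space derivative and no time derivative. The rarefaction waves may have any strength in both cases.
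\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the passage to the Euler equations from two models of a gas. The first is the Navier-Stokes system in Lagrangian coordinates,
\begin{equation}\label{NS}
\left\{\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_x=\ve\Big(\frac{u_x}{v}\Big)_x,\\
&\Big(e+\frac{u^2}2\Big)_t+(pu)_x=\Big(\kappa\frac{\theta_x}v+\ve\frac{uu_x}v\Big)_x,
\end{aligned}\right.
\end{equation}
for the specific volume $v$, velocity $u$ and temperature $\theta$ of a perfect gas:
\[
p=\frac{R\theta}v,\qquad e=c_v\theta,\qquad s=c_v\ln\theta+R\ln v,\qquad c_v=\frac R{\gamma-1},\quad\gamma>1 .
\]
We describe a state by $Z=(v,u,s)$, and regard $p,e,\theta$ as functions of $Z$. As in \cite{HWY}, we assume that
\begin{equation}\label{ratio}
\kappa/\ve\ \text{ stays between two positive constants as }\ve\to0 .
\end{equation}
The Euler equations are \eqref{NS} with $\ve=\kappa=0$. The limit was justified for rarefaction waves in \cite{Xin,JNS,XZ} and for a contact discontinuity in \cite{Ma}. Huang, Wang and Yang \cite{HWY} treated their superposition, and Huang, Jiang and Wang \cite{HJW} later allowed Riemann initial data. The bound that is uniform in time rests on the heat kernel estimate of Huang, Li and Matsumura \cite{HLM}, which is also used in later work on large perturbations \cite{HW,LL}.

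The second model is the Boltzmann equation with slab symmetry,
\begin{equation}\label{B}
f_t+\xi_1f_X=\frac1\ve Q(f,f),\qquad X\in\mathbb R,\ \xi\in\mathbb R^3 .
\end{equation}
Here $Q=Q^+-Q^-$, with
\[
Q^+(g,h)=\frac12\iint B\,(g'h_*'+g_*'h')\,d\xi_*d\mathbf k,\qquad
Q^-(g,h)=\frac12\iint B\,(gh_*+g_*h)\,d\xi_*d\mathbf k .
\]
The unit vector $\mathbf k$ makes an angle $\vartheta\le\pi/2$ with $\xi-\xi_*$, and $\xi'=\xi-[(\xi-\xi_*)\cdot\mathbf k]\mathbf k$, $\xi_*'=\xi+\xi_*-\xi'$. We take
\[
B=|\xi-\xi_*|^{\gamma_0}b(\vartheta),\qquad0\le\gamma_0\le1,\qquad b\ge0,\qquad0<\int b\,d\mathbf k<\infty .
\]
This covers hard spheres, cutoff hard potentials and cutoff Maxwellian molecules. For this equation the Euler limit was proved for smooth flows in \cite{Caf}, for rarefaction waves in \cite{XZ}, for a contact discontinuity in \cite{HWY0}, and for their superposition in \cite{HWY}. Patterns that also contain shocks are studied in \cite{HWWY,WY,CKK}. The energies in \cite{HWY} and in the recent paper \cite{CKK} contain derivatives up to second order, including time derivatives, and the whole wave has to stay near one global Maxwellian.

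Our purpose is to prove the two theorems of \cite{HWY} by a shorter argument. There are three simplifications.
\begin{enumerate}
\item Both models are written as the same balance laws, with an unspecified stress and heat flux. One profile then serves for both. It is the uncorrected viscous contact wave plus a mollification of the exact rarefaction waves.
\item The heat kernel estimate is replaced by the time derivative of one explicit functional (Lemma \ref{hardy}). Since the entropy is one of the unknowns, the cubic term that needs a further integration by parts in time in \cite{HWY} does not occur.
\item For \eqref{B} we use a velocity weight in which the linearized collision operator is both coercive and almost symmetric (Lemma \ref{weight}). The terms coupling the fluid and kinetic parts then cancel up to a small error, and the estimates close in $H^1_x$. The weight follows the profile, so the rarefaction waves need not be weak.
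\end{enumerate}

The other ingredients are known. The scaling, the time shift and the $L^1$ estimate of the residual come from \cite{HWY}, and the viscous contact wave from \cite{HMX}. We use the relative entropy method \cite{Daf}, with the convexity of the pressure as in \cite{NYZ}, and Kanel's estimate \cite{Kan} for $v_x$. Lemma \ref{hardy} is a variant of the estimate in \cite{HLM}; the separate treatment of the acoustic variables and the form of their multiplier are taken from there. The norm in Lemma \ref{weight} is a way of encoding Caflisch's splitting \cite{Caf} between a local and a hotter global Maxwellian. We subtract the Chapman-Enskog term as in \cite{LYYZ}, and recover the fluid dissipation from moments as in \cite{Kaw,Guo}. No lemma of \cite{HWY} is used.

We now recall the micro-macro decomposition \cite{LYY}. For \eqref{B} we put $R=2/3$ and $c_v=1$. Our solutions will be even in $\xi_2$ and in $\xi_3$, so the bulk velocity is $(u,0,0)$. With $\hat\xi=\xi-(u,0,0)$, we attach to a state $Z$ the quantities
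\begin{gather*}
M=M_Z=\frac{e^{-|\hat\xi|^2/(2R\theta)}}{v(2\pi R\theta)^{3/2}},\qquad m=\frac M{R\theta},\qquad L=2Q(M,\cdot),\\
A_1=\hat\xi_1^2-\frac{|\hat\xi|^2}3,\qquad A_2=\frac{\hat\xi_1(|\hat\xi|^2-5R\theta)}{2\theta}.
\end{gather*}
An \emph{invariant} is a linear combination of the components of $\varphi=(1,\xi,|\xi|^2)$. A function $h$ is \emph{microscopic} if $\int\varphi h\,d\xi=0$; all values of $Q$ are microscopic. The functions $A_1$, $A_2$ are orthogonal in $L^2(m\,d\xi)$ to each other and to the invariants. We write $f=M_Z+G$ with $G$ microscopic.

Let $x$ be the mass coordinate, defined by $dx=(dX-u\,dt)/v$ and $x=0$ at $X=0$ initially. In the coordinates $(t,x)$, free transport and the Eulerian derivative are the commuting operators
\[
\cT=\partial_t+\frac{\xi_1-u}v\,\partial_x,\qquad\partial_X=\frac1v\,\partial_x,
\]
and $v\cT h=(vh)_t+((\xi_1-u)h)_x$.

Dividing the time and space variables by $\ve$ reduces both models to $\ve=1$. In both, the conservation laws then read
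\begin{equation}\label{F}
v_t=u_x,\qquad u_t+p_x=\sigma_x,\qquad\theta s_t=q_x+\sigma u_x .
\end{equation}
For \eqref{NS},
\begin{equation}\label{law}
\sigma=\mu\,u_x/v,\qquad q=\lambda\,\theta_x/v,
\end{equation}
with $\mu=1$ and $\lambda=\kappa/\ve$. For \eqref{B},
\begin{equation}\label{mom}
\sigma=-\int A_1G\,d\xi=-\int\xi_1^2G\,d\xi,\qquad
q=-\theta\int A_2G\,d\xi=-\frac12\int\xi_1|\xi|^2G\,d\xi-u\sigma .
\end{equation}
In this case we define $\mu=-\int A_1L^{-1}(mA_1)\,d\xi$ and $\lambda=-\theta\int A_2L^{-1}(mA_2)\,d\xi$. These are the classical transport coefficients, which are smooth positive functions of $\theta$. Finally, for any field $Z$ with $v_t=u_x$, differentiating $\ln M$ gives
\begin{equation}\label{TM}
v\cT M=m(A_1u_x+A_2\theta_x)+v\big[(u_t+p_x)\,\partial_uM+s_t\,\partial_sM\big].
\end{equation}

Section 2 contains the profile and the two theorems. They are proved in Sections 3 and 4.

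\section{Main results}

\subsection{Compressible Navier-Stokes equations}

Let $Z^E(t,x)$ be a Riemann solution of the Euler equations that consists of a 1-rarefaction wave from $Z_-$ to $Z_*$, a contact discontinuity from $Z_*$ to $Z^*$, and a 3-rarefaction wave from $Z^*$ to $Z_+$. Thus $u_*=u^*$ and $p_*=p^*$. Put $\delta=|\theta^*-\theta_*|$.

Fix any compact set $\cK\subset\{v>0\}$ containing the values of $Z^E$, and a compact box $\cK'\subset\{v>0\}$ with $\cK$ in its interior. All constants will depend on $Z^E$ only through $\cK$. We build the profile for $\ve=1$ and $t\ge T$, where $T$ is large. The coefficients $\mu,\lambda$ may be any smooth positive functions of $\theta$.

\subsubsection{Contact discontinuity}
Let $Z^{cd}$ equal $Z_*$ for $x<0$ and $Z^*$ for $x>0$. The viscous contact wave $Z^c$ is defined by
\[
v^c=\frac{R\theta^c}{p_*},\qquad q^c=\frac{\lambda(\theta^c)\theta^c_x}{v^c},\qquad
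(c_v+R)\theta^c_t=q^c_x,\qquad u^c=u_*+\frac{Rq^c}{(c_v+R)p_*}.
\]
The equation for $\theta^c$ has the form $\theta_t=(k(\theta)\theta_x)_x$ with $k$ smooth and positive. It has a monotone solution $\Theta(x/\sqrt t)$ with limits $\theta_*$ and $\theta^*$ \cite{DP}. By construction,
\begin{equation}\label{c1}
v^c_t=u^c_x,\qquad p(Z^c)=p_*,\qquad\theta^cs^c_t=q^c_x .
\end{equation}
The equation for $\Theta$ gives $k(\Theta)\Theta'(y)=k_0\exp\big(-\int_0^y\frac{z\,dz}{2k(\Theta(z))}\big)$, and integration in $y$ shows that $|k_0|\le C\delta$. Hence, with $\Gamma=e^{-c_0x^2/t}$ for some $c_0>0$, and for $1\le i+l\le2$,
\begin{equation}\label{c2}
|Z^c-Z^{cd}|\le C\delta\Gamma,\qquad
|\partial_t^i\partial_x^lZ^c|+\sqrt t\,|\partial_t^i\partial_x^lu^c|\le C\delta\,t^{-i-l/2}\,\Gamma .
\end{equation}

\subsubsection{Rarefaction waves}
The difference $Y=Z^E-Z^{cd}$ is a Lipschitz function of $x/t$. It is piecewise smooth, with corners on the four edges of the fans. Its $s$-component vanishes, and its other components satisfy $Y^v_t=Y^u_x\ge0$.

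Let $Z^r=\varrho*Y$ be its convolution in $x$ with a fixed mollifier $\varrho\ge0$ supported in $[-1,1]$. There is $\Lambda>1$ such that $Z^r=0$ for $|x|\le t/\Lambda$ and
\begin{equation}\label{r1}
|Z^r-Y|+|\partial Z^r|\le\frac Ct\one_{|x|\le\Lambda t},\qquad
|\partial Z^r_x|\le\frac Ct\one_{E}+\frac C{t^2}\one_{|x|\le\Lambda t}.
\end{equation}
Here $\partial=(\partial_t,\partial_x)$, and $E$ is the set where $x$ is within distance $1$ of an edge. For the second bound, put the $x$-derivative on $\varrho$ in $E$ and on $Y$ elsewhere.

\subsubsection{Superposition of rarefaction waves and contact discontinuity}
Set
\[
\bZ=Z^c+Z^r .
\]
For small $\delta$ and large $T$ its values lie in $\cK'$, at a fixed distance from the boundary. Bars will indicate evaluation at $\bZ$. In particular, $\bar\sigma$ and $\bar q$ are given by \eqref{law}. We measure errors with
\[
r=t^{-1}\one_E+t^{-2}\one_{|x|\le\Lambda t}+t^{-3/2}\Gamma^{1/2},\qquad
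\omega=\frac1{t+x^2},\qquad\Omega=\delta\omega+r .
\]
These functions satisfy
\begin{equation}\label{P0}
\|r\|_{L^1}+\|\Omega\|_{L^\infty}\le Ct^{-1},\qquad\|\Omega\|_{L^1}\le Ct^{-1/2}.
\end{equation}

\begin{lemma}\label{profile}
For $t\ge T$,
\begin{gather}
\bar v_t=\bar u_x\ge-C\Omega,\qquad|\bar s_t|+|\partial\bZ|^2+|\partial\bZ_x|\le C\Omega,\label{P1}\\
|\bZ_t|\le Ct^{-1},\qquad|\bZ_x|\le C(t^{-1}+\delta\sqrt t\,\omega),\label{P2}\\
|\bar\sigma_x|+\bar u_x^2+|\bar\theta\bar s_t-\bar q_x|+|\bar u_t+\bar p_x|\le Cr.\label{P3}
\end{gather}
\end{lemma}

\begin{proof}
Since $\Gamma\le Ct\omega$, everything except the last two terms of \eqref{P3} can be read from \eqref{c1}--\eqref{r1}. For $|x|<t/\Lambda$ we have $\bZ=Z^c$, and these two terms are $0$ and $|u^c_t|\le Cr$.

For $|x|\ge t/\Lambda$ we have $\Gamma\le Cr$. Thus $\bar s_t=O(r)$ and $\bar q_x=O(|\bZ_{xx}|+|\bZ_x|^2)=O(r)$. The Euler equation $u^E_t+p(Z^E)_x=0$ gives
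\[
\bar u_t+\bar p_x=\int\varrho(x-y)\big[p'(\bZ(t,x))-p'(Z^E(t,y))\big]Y_x(t,y)\,dy+O(r).
\]
The bracket and $Y_x$ are both $O(1/t)$, and the integral vanishes for $|x|>\Lambda t$.
\end{proof}

To return to the original variables, put
\[
T=\ve^{-4/5},\qquad\bZ^\ve(t,x)=\bZ(T+t/\ve,\,x/\ve).
\]
Since $|Y_t|\le C/t$, we have $|Y(t+\ve T,x)-Y(t,x)|\le C\ve T/t$. Together with \eqref{c2} and \eqref{r1}, this gives
\begin{equation}\label{back}
|\bZ^\ve-Z^E|(t,x)\le C\ve^{1/5}/t+C\delta\,e^{-c_0x^2/(\ve(1+t))}.
\end{equation}
Fix $0<\alpha<1/2$. For each $h>0$, the right side is at most $C_h\ve^{1/5}$ on
\[
\Sigma_h=\big\{(t,x):\ t\ge h,\ |x|\ge h\ve^\alpha\sqrt{1+t}\big\}.
\]

\subsubsection{Main result for the Navier-Stokes equations}

\begin{theorem}\label{mainNS}
Assume \eqref{ratio}. There are $\delta_0,\ve_0>0$ with the following property. If $\delta\le\delta_0$ and $\ve\le\ve_0$, then \eqref{NS} has a unique global solution $Z^\ve$ with initial value $\bZ^\ve(0,\cdot)$, and for every $h>0$,
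\[
\sup_{\Sigma_h}\big|(v^\ve,u^\ve,\theta^\ve)-(v^E,u^E,\theta^E)\big|\le C_h\,\ve^{1/5},
\]
with $C_h$ independent of $\ve$.
\end{theorem}

\subsection{Boltzmann equation}

We use the same profile, with the coefficients $\mu,\lambda$ defined after \eqref{mom}. Let $M_\star$ be a global Maxwellian with zero velocity and temperature $\theta_\star>\max_{\cK'}\theta$, and put $|g|_\star^2=\int g^2/M_\star\,d\xi$. For all $i$ and $l$,
\begin{equation}\label{dom}
(1+|\xi|)^l\,|\partial_Z^iM_Z|\le C_{i,l}M_\star,\qquad Z\in\cK' .
\end{equation}

\begin{theorem}\label{mainB}
There are $\delta_0,\ve_0>0$ with the following property. If $\delta\le\delta_0$ and $\ve\le\ve_0$, then \eqref{B}, written in the mass coordinate, has a unique global solution $f^\ve\ge0$ with initial value $M_{\bZ^\ve(0,\cdot)}$, and for every $h>0$,
\[
\sup_{(t,x)\in\Sigma_h}\big|f^\ve(t,x,\cdot)-M_{Z^E(t,x)}\big|_\star\le C_h\,\ve^{1/5},
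\]
with $C_h$ independent of $\ve$.
\end{theorem}

\begin{remark}
These are the two main theorems of \cite{HWY}. As there, the solutions start from the approximate wave; see also Remark \ref{data}. Uniqueness holds in the classes of the local existence statements below. The proof in \cite{HWY} takes $M_\star$ close to every state of the solution, which limits the strength of the rarefaction waves in the kinetic case. Here there is no such condition.
\end{remark}

\noindent\textbf{Notations.} $\|\cdot\|$ is the norm of $L^2(dx)$. The positive constants $c,C$ depend only on $\cK$, $\cK'$, $M_\star$ and the physical data, including the bounds in \eqref{ratio}. They do not depend on $\ve$, $\delta$, $T$ or the length of the time interval.

\section{Proof of Theorem \ref{mainNS}: Zero dissipation limit}

From now on we use the scaled variables. Since $T^{-1/4}=\ve^{1/5}$, Theorem \ref{mainNS} follows from \eqref{back}, Sobolev's inequality and the next result.

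\begin{theorem}\label{scNS}
If $\delta$ and $1/T$ are small, then \eqref{F}, \eqref{law} has a unique solution on $[T,\infty)$ with $Z(T)=\bZ(T)$, and $\sup_{t\ge T}\|Z-\bZ\|_{H^1}\le CT^{-1/4}$.
\end{theorem}

We start with two lemmas that do not use \eqref{law}. Let $(Z,\sigma,q)$ be any solution of \eqref{F} on $[T,T']$, and set
\[
w=(\phi,\psi,\vs)=Z-\bZ,\quad\zeta=\theta-\bar\theta,\quad\pi=p-\bar p,\quad j=(j_1,j_2)=(\sigma-\bar\sigma,\,q-\bar q).
\]
Assume that $w\in C_tH^1_x$, $j\in L^2_tH^1_x$ and
\begin{equation}\label{ap}
\|w\|_{H^1}\le\chi\quad\text{on }[T,T'],
\end{equation}
where $\chi\le1$ is so small that $Z\in\cK'$. By Lemma \ref{profile},
\begin{equation}\label{pert}
\phi_t=\psi_x,\qquad\psi_t+\pi_x=j_{1x}+O(r),\qquad\vs_t=(j_2/\theta)_x+H,
\end{equation}
where
\[
\theta H=j_2\theta_x/\theta+(\bar\sigma+j_1)(\bar u_x+\psi_x)+(\bar q_x-\bar\theta\bar s_t)-\bar s_t\zeta .
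\]
With $d=|w_x|+|j|$, this gives $|H|\le C(d^2+|\bZ_x|d+r+\Omega|w|)$. Define
\[
\cD=\|w_x\|^2+\|j\|^2,\qquad\cH=\int\omega|w|^2dx,\qquad\cR=\delta\cH+\int r|w|\,dx+t^{-3/2}.
\]
Then \eqref{P0} and \eqref{P1} imply
\begin{gather}
\int\Omega|w|^2dx+\big\||\partial\bZ|\,w\big\|^2+\|\Omega\|^2\le C\cR,\label{R1}\\
\int|w||H|\,dx\le C\big(\chi\cD+\sqrt{\cD\cR}+\cR\big).\label{R2}
\end{gather}
We shall also use two consequences of the chain rule:
\begin{equation}\label{chain}
\pi_x=-\frac pv\phi_x+\frac Rv\zeta_x+O(|\bZ_x||w|),\qquad
\vs_x=\frac Rv\phi_x+\frac{c_v}\theta\zeta_x+O(|\bZ_x||w|).
\end{equation}

For a function $F$ of the state, write $F(Z|\bZ)=F(Z)-F(\bZ)-F'(\bZ)w$. The energy $e=c_vv^{1-\gamma}\exp(s/c_v)$ has a positive definite Hessian in $(v,s)$. Therefore
\[
\Phi=\tfrac12\psi^2+e(Z|\bZ)
\]
is comparable to $|w|^2$.

\begin{lemma}\label{entropy}
Under \eqref{ap},
\[
\frac d{dt}\int\Phi\,dx+\int\Big(\psi_xj_1+\frac{\zeta_xj_2}\theta\Big)dx\le C\big(\chi\cD+\sqrt{\cD\cR}+\cR\big).
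\]
\end{lemma}

\begin{proof}
Since $e_v=-p$ and $e_s=\theta$,
\[
\Phi_t=-\pi\phi_t+\psi\psi_t+\zeta\vs_t-p(Z|\bZ)\,\bar v_t+\theta(Z|\bZ)\,\bar s_t .
\]
The pressure $p=R\exp(s/c_v-\gamma\ln v)$ is convex, so $p(Z|\bZ)\ge0$. By \eqref{P1}, the last two terms are at most $C\Omega|w|^2$. Now insert \eqref{pert}, integrate by parts, and use \eqref{R1} and \eqref{R2}.
\end{proof}

The next lemma closes the estimates for both models.

\begin{lemma}\label{hardy}
Put $\cX^2=\sup_{[T,T']}\|w\|^2+\int_T^{T'}\cD\,dt$. Assume \eqref{ap}, and assume that
\begin{equation}\label{hyp}
\cX^2\le C_1\Big(T^{-1/2}+\int_T^{T'}\cR\,dt\Big).
\end{equation}
If $\delta$ is small in terms of $C_1$, then $\int_T^{T'}\cR\,dt\le C(C_1)\,T^{-1/2}$.
\end{lemma}

\begin{proof}
Let $a=t^{-1/2}\arctan(x/\sqrt t)$. We claim that
\begin{equation}\label{vir}
c\,\cH\le\frac d{dt}\int\big(t\omega\,\vs^2+a\,\pi\psi\big)dx+C(\cD+\cR).
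\end{equation}
We have $(t\omega)_t=\frac12\omega-\frac12(x\omega)_x$, $t\omega\le1$ and $|x\omega|+|(t\omega)_x|\le3\sqrt\omega$. Hence
\begin{align*}
\frac d{dt}\int t\omega\vs^2dx
&=\int\Big(\frac12\omega\vs^2+x\omega\vs\vs_x-2(t\omega\vs)_x\frac{j_2}\theta+2t\omega\vs H\Big)dx\\
&\ge\frac12\int\omega\vs^2dx-C\big(\sqrt{\cH\cD}+\cD+\cR\big).
\end{align*}
Next, $a_x=\omega$ and $|a|+t|a_t|\le Ct^{-1/2}$. By \eqref{P2}, $\pi_t=p_v\psi_x+p_s\vs_t+O(|w|/t)$, where $p_v$ and $p_s$ are evaluated at $Z$. Thus
\begin{align*}
\frac d{dt}\int a\pi\psi\,dx={}&\frac12\int\omega(\pi^2-p_v\psi^2)\,dx-\frac12\int a\,(p_v)_x\psi^2dx\\
&-\int\Big((a\pi)_xj_1+(ap_s\psi)_x\frac{j_2}\theta\Big)dx+O(\cD+\cR).
\end{align*}
The third integral is $O(\sqrt{\cH\cD}+\cD+\cR)$. By \eqref{P2} and $\|w\|_{L^\infty}^2\le\|w\|\|w_x\|$, the second is bounded by
\[
Ct^{-1/2}\int(|w_x|+|\bZ_x|)|w|^2dx\le Ct^{-1/2}\|w_x\|^{3/2}+Ct^{-3/2}+C\delta\cH\le C(\cD+\cR).
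\]
Since $p_v\le-c$, we have $\vs^2+\pi^2-p_v\psi^2\ge c|w|^2$. Adding the two computations proves \eqref{vir}.

The functional in \eqref{vir} is $O(\|w\|^2)$, so $\int\cH\,dt\le C\cX^2+C\int\cR\,dt$. Also, by H\"older's inequality,
\[
\iint r|w|\,dx\,dt\le C\int t^{-1}\|w\|^{1/2}\|w_x\|^{1/2}dt\le CT^{-1/4}\cX .
\]
For small $\delta$ we obtain $\int\cR\,dt\le C(\delta\cX^2+T^{-1/4}\cX+T^{-1/2})$. With \eqref{hyp}, this gives $\cX\le C(C_1)T^{-1/4}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scNS}]
We use the classical local theory, see \cite{AKM}. Data with values in $\cK'$ and $w\in H^1$ give a unique local solution with $v,\theta$ bounded away from zero, $w\in C_tH^1_x$ and $u_x,\theta_x\in L^2_tH^1_x$. Its life span is bounded below in terms of the $H^1$ norm of the data. It therefore suffices to derive $\|w\|_{H^1}\le CT^{-1/4}$ from \eqref{ap}, for one fixed small $\chi$.

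By \eqref{law}, $j=(\psi_x,\lambda\zeta_x)/v+O(|\bZ_x||w|)$. So the second integral in Lemma \ref{entropy} is at least $c\|(\psi_x,\zeta_x)\|^2-C\cR$.

Let $z=(\ln(v/\bar v))_x=\phi_x/v+O(|\bZ_x||w|)$. The two mass equations give $z_t=j_{1x}$, so $(z-\psi)_t=\pi_x+O(r)$. By \eqref{chain},
\[
\frac d{dt}\int\Big(\frac{z^2}2-z\psi\Big)dx=\int\big(z\pi_x+O(r)z+\psi_xj_1\big)dx
\le-c\|\phi_x\|^2+C\|(\psi_x,\zeta_x)\|^2+C\cR .
\]
Put $\cE=\int\big(\Phi+k(z^2/2-z\psi)\big)dx$, and choose first $k$ and then $\chi$ small. Then
\[
\cE\ge c\|w\|^2,\qquad\cE(T)=0,\qquad\cE'+c\cD\le C\cR .
\]
This implies \eqref{hyp}, and Lemma \ref{hardy} yields $\cX^2\le CT^{-1/2}$.

For the derivatives, a rough estimate on the solution itself is enough. Put $y=\|(v_x,u_x)\|^2+c_v\|\theta_x\|^2$ and $y_2=\|(u_{xx},\theta_{xx})\|$. We have $v_{xt}=u_{xx}$ and
\[
|u_t-u_{xx}/v|+|c_v\theta_t-\lambda\theta_{xx}/v|\le C|Z_x|\big(1+|(u_x,\theta_x)|\big).
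\]
Testing with $v_x$, $-u_{xx}$ and $-\theta_{xx}$ gives $y'+cy_2^2\le C(y^{1/2}y_2+y^{3/4}y_2^{3/2})$. Hence $y'\le C(y+y^3)\le Cy$, since $y$ is bounded by \eqref{ap}. As $\|\bZ_x\|^2\le CT^{-1/2}$, it follows that
\[
y'+y\le Cy\le C(\cD+T^{-1/2}).
\]
Therefore $y\le y(T)+C\cX^2+CT^{-1/2}\le CT^{-1/2}$, which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{mainB}: Hydrodynamic limit}

By \eqref{back} and \eqref{dom}, it is enough to prove the following result.

\begin{theorem}\label{scB}
If $\delta$ and $1/T$ are small, then $\cT f=Q(f,f)$ has a unique solution on $[T,\infty)$ with $f(T)=\bar M(T)$. It is nonnegative, and $\sup_{t,x}|f-\bar M|_\star\le CT^{-1/4}$.
\end{theorem}

Let $\nu=(1+|\xi|)^{\gamma_0}$. For a weight $W(\xi)>0$ we write
\[
\langle g,h\rangle=\int ghW\,d\xi,\qquad|h|_0^2=\langle h,h\rangle,\qquad|h|_\pm^2=\langle\nu^{\pm1}h,h\rangle .
\]
For $W=1/M_\star$ the last norms are denoted by $|h|_{\star,\pm}$. Operators are always regarded as acting from $|\cdot|_+$ to $|\cdot|_-$.

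Put $\nu_h=\iint Bh_*\,d\xi_*d\mathbf k$. Then $L=-\nu_M+K$ with $Kh=2Q^+(M,h)-M\nu_h$. The operator $K$ is dominated by the positive operator $\hat Kh=2Q^+(M,h)+M\nu_h$. We need three classical facts, which hold for any Maxwellian $M$ with its own weight $W=1/M$ \cite{Grad,GPS,CIP}.
\begin{enumerate}
\item[(C1)] $c\nu\le\nu_M\le C\nu$, and $|Q^\pm(g,h)|_-\le C\|b\|_{L^1}\big(|g|_+|h|_0+|g|_0|h|_+\big)$.
\item[(C2)] $\hat K$ is compact.
\item[(C3)] $\langle Lh,h\rangle\le-c|h|_+^2+C\big|\int\varphi h\,d\xi\big|^2$.
\end{enumerate}
Grad proves (C2) for $b\le C\cos\vartheta$, and the bound in (C1) extends it to integrable $b$ by approximation. Any two Maxwellians differ by a translation, a dilation and a constant factor. So these statements hold uniformly for $Z\in\cK'$.

\begin{lemma}\label{weight}
For $Z\in\cK'$ and small $\eta>0$, take the weight
\begin{equation}\label{W}
W=\frac1{m+\eta M_\star}.
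\end{equation}
Then the following hold, with constants independent of $Z$ and $\eta$.
\begin{enumerate}
\item[(i)] For every polynomial $P(\xi)$,
\[
|mP|_+\le C_P,\qquad\Big|\int Ph\,d\xi\Big|\le C_P|h|_-,\qquad
\Big|\langle mP,h\rangle-\int Ph\,d\xi\Big|\le C_P\sqrt\eta\,|h|_- .
\]
\item[(ii)] $|Lh|_-\le C|h|_+$. If $h$ is microscopic, then $\langle Lh,h\rangle\le-c|h|_+^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the Cauchy-Schwarz inequality, because $m^2W\le m$, $1/W\le CM_\star$ and $(1-mW)^2/W\le\eta M_\star$.

For (ii), note that at each $\xi$,
\[
Wh^2=\min_{h_1+h_2=h}\Big(\frac{h_1^2}m+\frac{h_2^2}{\eta M_\star}\Big).
\]
Suppose a linear operator has norm at most $\beta$ for both weights $1/M$ and $1/M_\star$. Applying it to the minimizing pair $h_1,h_2$, we see that it has norm at most $\beta$ for $W$, for every $\eta$. By (C1), this gives the bound on $L$.

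Let $\one_N$ be the indicator of $\{|\xi|\le N\}$, and let $K^N=K-\one_NK\one_N$. This operator is dominated by $\hat K-\one_N\hat K\one_N$. Since $M\le CM_\star$, it is also dominated by a multiple of the corresponding operator for $M_\star$. By (C2), its norm tends to zero as $N\to\infty$ for both weights. So the same is true for $W$, uniformly in $\eta$. With $h_N=\one_Nh$,
\[
\langle Lh,h\rangle=\langle Lh_N,h_N\rangle-\int_{|\xi|>N}\nu_Mh^2W\,d\xi+\langle K^Nh,h\rangle .
\]
On the ball $|\xi|\le N$ we have $1-C_N\eta\le mW\le1$. If $\eta$ is small in terms of $N$, then (C1) and (C3) give
\[
\langle Lh_N,h_N\rangle\le-c|h_N|_+^2+C\Big|\int\varphi h_N\,d\xi\Big|^2,
\]
with $c,C$ independent of $N$. For microscopic $h$,
\[
\Big|\int\varphi h_N\,d\xi\Big|^2=\Big|\int_{|\xi|>N}\varphi h\,d\xi\Big|^2\le C|h|_0^2\int_{|\xi|>N}|\varphi|^2M_\star\,d\xi .
\]
It remains to fix $N$ large and then take $\eta$ small.
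\end{proof}

By (ii) and the Lax-Milgram lemma, $L$ is an isomorphism between the spaces of microscopic functions with norms $|\cdot|_{\star,+}$ and $|\cdot|_{\star,-}$. Indeed, Lax-Milgram solves $Lh=g$ up to a term $\ell/W$ with $\ell$ an invariant. This term is microscopic, so $\int\ell^2/W\,d\xi=0$. The two spaces do not depend on $Z$, and $L$ depends smoothly on $Z$ by (C1) and \eqref{dom}. Hence $L^{-1}(mA_i)$ is a smooth function of $Z$. The same argument with a slightly colder $M_\star$ shows that this remains true with any additional polynomial weight.

We also record the local theory. On a time interval, let $\cY$ be the space of functions $h(t,X,\xi)$ that belong to $C_tH^1_X$ for the norm $|\cdot|_\star$ and to $L^2_tH^1_X$ for the norm $|\cdot|_{\star,+}$.

\begin{lemma}\label{local}
There are $\chi_0,t_1>0$ with the following property. Let $M^0=M_{Z^0(X)}$, where $Z^0\in\cK'$ and $\|Z^0_X\|_{H^1}\le1$. Let $f_0\ge0$, and let $f_0-M^0$ have norm at most $\chi_0$ in $H^1_X(|\cdot|_\star)$. Then \eqref{B} with $\ve=1$ has a unique solution $f\in M^0+\cY$ on $[0,t_1]$ with $f(0)=f_0$. It is nonnegative and its density is bounded below.
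\end{lemma}

\begin{proof}
The equation for $h=f-M^0$ is
\[
h_t+\xi_1h_X+\nu_{M^0}h=Kh+Q(h,h)-\xi_1M^0_X .
\]
For a given right side, solve along characteristics. The energy identities for $h$ and $h_X$ bound $\|h\|_{\cY}$ by $C\chi_0$ plus $C$ times the norm of the right side in $L^2_tH^1_X(|\cdot|_{\star,-})$. By \eqref{dom}, $K$ and $\partial_XK$ are dominated by a multiple of the operator $\hat K_\star$ attached to $M_\star$. By (C2), for every $\beta>0$,
\begin{equation}\label{Ksmall}
|\hat K_\star h|_{\star,-}\le\beta|h|_{\star,+}+C_\beta|h|_\star .
\end{equation}
So the norm of the right side is at most $(C\beta+C_\beta\sqrt{t_1})\|h\|_{\cY}+C\|h\|_{\cY}^2+C\sqrt{t_1}$, and differences are bounded in the same way. We obtain a contraction on a small ball of $\cY$. Any solution in $\cY$ with small data lies in such a ball for a short time, which gives uniqueness.

Since $h$ is small, the density is bounded below and $\nu_f\ge c\nu$. The positive and negative parts of $f$ satisfy $f^+\le CM_\star+|h|$, $f^-\le|h|$ and $Q^+(f,f)\ge-2Q^+(f^+,f^-)$. Test the equation with $-f^-/M_\star$, and use (C1) and \eqref{Ksmall}. This gives
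\[
\frac d{dt}\int|f^-|_\star^2\,dX\le C\Big(1+\sup_X|h|_{\star,+}^2\Big)\int|f^-|_\star^2\,dX,
\]
so $f^-=0$.
\end{proof}

By uniqueness, evenness in $\xi_2$ and $\xi_3$ is preserved. The regularity in Lemma \ref{local} justifies the energy identities below, because $\cT$ is free transport in the coordinates $(t,X)$.

\begin{proof}[Proof of Theorem \ref{scB}]
In this proof $m,A_i,L$ and the weight \eqref{W} are evaluated at $\bZ(t,x)$, while $M=M_Z$. We write $\|h\|_0$ and $\|h\|_\pm$ for the $L^2(dx)$ norms of $|h|_0$ and $|h|_\pm$. Constants that may depend on $\eta$ are written $C_\eta$; the constants $c,C$ do not depend on it. The parameters are chosen in the order $\eta$, $\chi$, and then $\delta$ and $T$. Define
\[
\bar G=\frac1{\bar v}L^{-1}\big[m(A_1\bar u_x+A_2\bar\theta_x)\big],\qquad g=G-\bar G,\qquad\tilde f=f-\bar M .
\]
The functions $g$ and $g_x$ are microscopic. By the smoothness of $L^{-1}(mA_i)$ and by \eqref{P1},
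\begin{equation}\label{Gbar}
|\bar G|_+\le C_\eta|\bZ_x|,\qquad\big|(1+|\xi|)\,\partial\bar G\big|_+\le C_\eta\Omega .
\end{equation}
We assume that on $[T,T']$
\begin{equation}\label{apB}
\cE_0:=\|w\|_{H^1}^2+\|g\|_0^2+\|\tilde f_x\|_0^2\le\chi^2,\qquad T^{-1/4}\le\chi,
\end{equation}
and we shall prove that $\cE_0\le C_\eta T^{-1/2}$. The dissipation will be
\[
\cD_1=\|w_x\|^2+\cD_g,\qquad\cD_g=\|g\|_+^2+\|g_x\|_+^2 .
\]

\emph{Step 1. Error terms.} Differentiating $\tilde f=M-\bar M+\bar G+g$ gives
\begin{equation}\label{fx}
\tilde f_x=g_x+m\ell_0+\big[(\partial_ZM-\partial_Z\bar M)Z_x+\bar G_x\big],
\end{equation}
where $m\ell_0=\partial_Z\bar M\,w_x$. Thus $\ell_0$ is an invariant with coefficients $O(|w_x|)$. It follows that $\|g_x\|_0\le C_\eta\chi$. For fixed $\eta$ the weight $W$ is comparable to $1/M_\star$, so Sobolev's inequality gives
\[
|w|+|g|_0+|\partial\bZ|+\Omega\le C_\eta\chi,\qquad\sup_x|g|_+\le C_\eta\cD_g^{1/2}.
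\]
All errors will be bounded by the function
\[
n=\Omega+|\partial\bZ||w|+\chi\big(|w_x|+|g|_++|g_x|_+\big)+\big(|w_x|+|g_x|_0\big)|g|_+ .
\]
For example, the bracket in \eqref{fx} is at most $C_\eta n$ in the norm $|\cdot|_+$. We write $h_1\simeq h_2$ if $|h_1-h_2|_-\le C_\eta n$, and likewise for scalars. By \eqref{R1},
\[
\|n\|\le C_\eta\big(\chi\cD_1^{1/2}+\cR^{1/2}\big).
\]
We take $\chi$ so small that $C_\eta\chi\le\sqrt\eta$ for the finitely many constants $C_\eta$ in Steps 1--4. We let $\cN$ denote any quantity bounded by $C\sqrt\eta\,\cD_1+C_\eta\cR$. In particular, $C_\eta\|n\|(\cD_1^{1/2}+\|n\|)$ is such a quantity.

\emph{Step 2. The linearized equations.} We claim that
\begin{align}
v\cT g+m(A_1\psi_x+A_2\zeta_x+\ell)&\simeq vLg,\label{K1}\\
v\cT\tilde f_X&\simeq Lg_x,\label{K2}
\end{align}
where $\ell$ is an invariant with coefficients $O(|g_x|_0)$.

Write $Q(f,f)=LG+S$ with $S=Q\big(2(M-\bar M)+G,\,G\big)$. By (C1) for $M_\star$,
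\begin{align*}
|S|_-&\le C_\eta(|w|+|G|_0)|G|_+,\\
|S_x|_-&\le C_\eta(|w|+|G|_0)|G_x|_++C_\eta(|w_x|+|\bZ_x|+|G_x|_0)|G|_+ .
\end{align*}
By \eqref{Gbar}, $S\simeq0$, $S_x\simeq0$ and $\cT\bar G\simeq0$. Hence
\[
v\cT g+v\cT M-vL\bar G\simeq vLg .
\]
Insert \eqref{TM}. By \eqref{F} and \eqref{mom}, the coefficients in its bracket are
\begin{equation}\label{st}
u_t+p_x=-\int\xi_1^2G_x\,d\xi,\qquad s_t=-\frac1\theta\int\Big(\frac12\xi_1|\xi|^2-u\xi_1^2\Big)G_x\,d\xi .
\end{equation}
Replacing $G_x$ by $g_x$ costs $C_\eta\Omega$. Replacing the undifferentiated $Z$ by $\bZ$ in $v\cT M-vL\bar G$ costs $C_\eta|w|(|w_x|+|\bZ_x|+|g_x|_0)$. This proves \eqref{K1}.

Since $\partial_X$ commutes with $\cT$,
\[
v\cT\tilde f_X=(\cT\tilde f)_x=Lg_x+L\bar G_x+2Q(\bar M_x,G)+S_x-(\cT\bar M)_x .
\]
Here $|Q(\bar M_x,G)|_-\le C_\eta|\bZ_x||G|_+$ and $|(\cT\bar M)_x|_-\le C_\eta(\Omega+|\bZ_x||w_x|)$. This proves \eqref{K2}.

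\emph{Step 3. Microscopic dissipation.} Put $J_i=\int A_ig\,d\xi$. By parity and the definition of $\mu$ and $\lambda$, we have $\bar\sigma=-\int A_1\bar G\,d\xi$ and $\bar q=-\bar\theta\int A_2\bar G\,d\xi$. Comparing with \eqref{mom}, we find
\[
j_1=-J_1,\qquad j_2/\theta=-J_2+O(|w||G|_0)\simeq-J_2 .
\]
In particular,
\begin{equation}\label{DD}
\cD\le C\cD_1+C_\eta\cR,
\end{equation}
and Lemma \ref{entropy} becomes
\begin{equation}\label{E1}
\frac d{dt}\int\Phi\,dx-\int(\psi_xJ_1+\zeta_xJ_2)\,dx\le\cN .
\end{equation}

By \eqref{dom}, $|\cT W|=W^2|\cT m|\le C\chi W^2M_\star\le C_\eta\chi W$. Thus
\[
\frac d{dt}\int\frac v2|h|_0^2\,dx\le\int\langle v\cT h,h\rangle\,dx+C_\eta\chi\|h\|_0^2 .
\]
Take $h=g$, and use \eqref{K1} and Lemma \ref{weight}. Since $\int\ell g\,d\xi=0$, we get
\begin{equation}\label{E2}
\frac d{dt}\int\frac v2|g|_0^2\,dx+\int(\psi_xJ_1+\zeta_xJ_2)\,dx+c\|g\|_+^2\le\cN .
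\end{equation}
Next take $h=\tilde f_X=\tilde f_x/v$, and use \eqref{K2} and \eqref{fx}. Since $\int\ell_0Lg_x\,d\xi=0$, Lemma \ref{weight} gives $|\langle Lg_x,m\ell_0\rangle|\le C\sqrt\eta\,|w_x||g_x|_+$. Therefore
\begin{equation}\label{E3}
\frac d{dt}\int\frac v2|\tilde f_X|_0^2\,dx+c\|g_x\|_+^2\le\cN .
\end{equation}
The coupling terms cancel in the sum of \eqref{E1}--\eqref{E3}, and we obtain
\begin{equation}\label{E4}
\cE_1'+c\cD_g\le\cN,\qquad\cE_1=\int\Big(\Phi+\frac v2|g|_0^2+\frac v2|\tilde f_X|_0^2\Big)dx .
\end{equation}
The state $Z$ is a smooth function of $\int\varphi f\,d\xi$, so $|w_x|\le C(|\tilde f_x|_0+|w|)$. Hence $c\cE_0\le\cE_1\le C\cE_0$.

\emph{Step 4. Fluid dissipation.} Multiply \eqref{K1} by $A_1$ and by $A_2$, and integrate in $\xi$. With $a_i=\int mA_i^2\,d\xi\ge c$, orthogonality and Lemma \ref{weight} give
\[
|vJ_{1t}+a_1\psi_x|+|vJ_{2t}+a_2\zeta_x|+|J_{1x}|+|J_{2x}|\le C(|g|_++|g_x|_0)+C_\eta n .
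\]
By \eqref{pert} and \eqref{st}, $|\psi_t|+|\zeta_t|\le C(|w_x|+|g_x|_0)+C_\eta n$. Hence
\begin{align*}
\frac d{dt}\int(J_1\psi_x+J_2\zeta_x)\,dx&=\int(J_{1t}\psi_x+J_{2t}\zeta_x-J_{1x}\psi_t-J_{2x}\zeta_t)\,dx\\
&\le-c\|(\psi_x,\zeta_x)\|^2+C\sqrt{\cD_g\cD_1}+\cN .
\end{align*}
By \eqref{pert}, \eqref{chain} and $j_1=-J_1$,
\[
-\frac d{dt}\int\psi\phi_x\,dx=\int(\psi_x^2-\psi_t\phi_x)\,dx\le-c\|\phi_x\|^2+C\|(\psi_x,\zeta_x)\|^2+C\cD_g+C\cR .
\]
Both identities involve only first derivatives, and hold by approximation. Put $I=\int(J_1\psi_x+J_2\zeta_x-k_1\psi\phi_x)\,dx$, with $k_1>0$ small and independent of $\eta$. Then \eqref{chain} and Young's inequality give
\begin{equation}\label{E5}
I'+c\|w_x\|^2\le C\cD_g+\cN,\qquad|I|\le C\cE_0 .
\end{equation}

\emph{Step 5. Conclusion.} Let $\cE=\cE_1+k_2I$, with $k_2>0$ small and independent of $\eta$. By \eqref{E4} and \eqref{E5}, $\cE$ is comparable to $\cE_0$ and
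\[
\cE'+c\cD_1\le C\sqrt\eta\,\cD_1+C_\eta\cR .
\]
Now fix $\eta$ so that the first term on the right is absorbed, and then fix $\chi$ as in Step 1. At $t=T$ we have $w=0$, $\tilde f=0$ and $g=-\bar G$. So $\cE(T)\le C_\eta\|\bZ_x\|^2\le C_\eta T^{-1/2}$, and
\[
\sup_{[T,T']}\cE_0+\int_T^{T'}\cD_1\,dt\le C_\eta\Big(T^{-1/2}+\int_T^{T'}\cR\,dt\Big).
\]
By \eqref{DD}, this implies \eqref{hyp}. For small $\delta$, Lemma \ref{hardy} gives $\cE_0\le C_\eta T^{-1/2}$. Since $\tilde f=M-\bar M+\bar G+g$, we also get
\begin{equation}\label{final}
\|\tilde f\|_0+\|\tilde f_x\|_0\le C_\eta T^{-1/4}.
\end{equation}

For large $T$ this improves \eqref{apB}. It also allows us to apply Lemma \ref{local} at time $T'$, with $Z^0(X)=\bZ(T',x(T',X))$. Indeed, $Z^0_X=\bZ_x/v$ is small in $H^1$. The quantity $\cE_0$ is continuous along the extended solution, so the solution is global and \eqref{final} holds for all $t\ge T$. Sobolev's inequality completes the proof.
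\end{proof}

\begin{remark}\label{data}
The only estimates on the profile used in Sections 3 and 4 are \eqref{P0}--\eqref{P3}. The proofs are unchanged if $\omega$, $\sqrt t\,\omega$, $t\omega$ and $a$ are evaluated at time $t+T_1$, for any $T_1\ge0$. After scaling, the approximate waves of \cite{HWY} satisfy these estimates with $T_1=\ve^{-1}-T$ and a suitable $r$, by the bounds in Section 2 of that paper. So the argument also applies to the particular initial data chosen there.
\end{remark}

\end{document}
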